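\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mob}{\boldsymbol{\mu}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title[Double recurrence and convergence along the primes]{Double recurrence and convergence along the primes by classical Fourier analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Frantzikinakis, Host, and Kra that the shifted primes $\mathbb{P}-1$ and $\mathbb{P}+1$ are sets of $2$-recurrence and that the averages of $T^pf_1\cdot T^{2p}f_2$ over the primes converge in $L^2$. Earlier proofs rest on the $U^3$ uniformity of the von Mangoldt function, obtained through an inverse theorem for the Gowers norms. We prove the required estimate directly, with no inverse theorem, nilsequences, Bohr sets, or pseudorandom majorants. The arithmetic input is that of Vinogradov's three primes theorem. The new ingredient is a bilinear estimate, proved by Cauchy--Schwarz and an identity involving three points.
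\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results about the primes}
Let $\mathbb{P}$ denote the set of primes and $\Lambda$ the von Mangoldt function. The bias of $\Lambda$ modulo small primes can be removed by passing to a progression. For an integer $w\geq 2$ and for $1\leq r\leq W$ with $(r,W)=1$, put
$$
W=\prod_{p\leq w}p,\qquad \tilde\Lambda_{w,r}(n)=\frac{\phi(W)}{W}\,\Lambda(Wn+r).
$$
Green and Tao~\cite{GT3} proved that $\tilde\Lambda_{w,r}-1$ is small in the Gowers norm $U^3$. Their proof combines the inverse theorem for this norm~\cite{GT1}, the orthogonality of the M\"obius function to $2$-step nilsequences~\cite{GT2}, and a transference argument with a sieve majorant. Frantzikinakis, Host, and Kra~\cite{FHK} used the result to compare ergodic averages over the primes with ergodic averages over the integers. Our purpose is to prove this comparison without any of that machinery.

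Throughout, a \emph{system} $(X,\mathcal{X},\mu,T)$ is a probability space with a measure preserving map, not necessarily invertible, and $Tf=f\circ T$.

\begin{theorem}\label{T:compare}
For every system, all measurable $f_1,f_2\colon X\to\C$ bounded by $1$, and all $w,r$ as above,
$$
\limsup_{M\to\infty}\Big\Vert\frac1M\sum_{0\leq n<M}\bigl(\tilde\Lambda_{w,r}(n)-1\bigr)\,T^nf_1\cdot T^{2n}f_2\Big\Vert_{L^2(\mu)}\ll w^{-1/8},
$$
with an absolute implied constant.
\end{theorem}

\subsection{Multiple recurrence along primes}
S\'ark\"ozy~\cite{Sa} showed that a set of integers of positive upper density has two elements whose difference is in $\mathbb{P}-1$, and likewise for $\mathbb{P}+1$. By Furstenberg's correspondence principle~\cite{F}, the next theorem extends this to progressions of length three.

\begin{theorem}[\cite{FHK}]\label{T:rec}
Let $(X,\mathcal{X},\mu,T)$ be a system and let $\mu(E)>0$. For either choice of sign,
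$$
\liminf_{N\to\infty}\frac{1}{\pi(N)}\sum_{p\leq N}\mu\bigl(E\cap T^{-(p\pm1)}E\cap T^{-2(p\pm1)}E\bigr)>0 .
$$
In particular, the intersection has positive measure for infinitely many primes $p$.
\end{theorem}

The theorem has since been extended to longer and to polynomial configurations \cite{WZ,BLZ,FHK2} and made quantitative \cite{TT,L,KMTT}. As far as we know, every previous proof, even for length three, goes through an inverse theorem for a Gowers norm of order at least three. The most direct route we know is that of Leng~\cite{L}. It avoids transference, but uses a quasi-polynomial $U^3$ inverse theorem and the equidistribution of locally quadratic phases on Bohr sets.

\subsection{Convergence of averages along primes}
The comparison also gives the convergence theorem of~\cite{FHK}, together with its description of the limit.

\begin{theorem}[\cite{FHK}]\label{T:conv}
For every system and all $f_1,f_2\in L^\infty(\mu)$, the averages
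\begin{equation}\label{E:avg}
\frac1{\pi(N)}\sum_{p\leq N}T^pf_1\cdot T^{2p}f_2
\end{equation}
converge in $L^2(\mu)$ as $N\to\infty$.
\end{theorem}

The proof of Theorem~\ref{T:compare} runs as follows. By the spectral theorem, it is enough to control the sums $\sum_n\theta(n)\theta(n+m)e(n\eta(m))$ on average over $m$, where $\theta$ is $\Lambda$ minus its major arc model and $\eta$ is an arbitrary function. Values that $\eta$ takes often are handled by the classical bound for the Fourier transform of $\theta$. For the other values we apply Vaughan's identity. If one of the resulting bilinear sums is large, then Cauchy--Schwarz gives many approximate relations
$$
(y-x)\bigl(\psi(y)-\psi(x)\bigr)\approx\xi\pmod 1,
$$
where $\psi$ is $\eta$ restricted to a progression. Combining three relations with the same $y$ eliminates both $\psi(y)$ and $\xi$. What remains forces $\eta$ to take nearly the same value often, which was excluded. We never need to show that $\eta$ has additive structure, and this is why no inverse theorem appears.

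The bilinear estimate (Lemmas~\ref{L:three} and~\ref{L:II}) is the new part. The other ideas are borrowed. Attaching a frequency $\eta(m)$ to each derivative is the first step of Gowers's argument~\cite{G}, and showing that such frequencies are major arc is in the spirit of the degree lowering of Peluse and Prendiville~\cite{PP}. Type I and II sums, Vinogradov's lemma, and divisor moments are applied to quadratic phases in~\cite{GT2,L}. Leng~\cite{L} also reduces a quadratic estimate to a linear one for the same function, and treats Type I sums of large modulus as Type II sums. The coefficients in Lemma~\ref{L:three} are the affine dependences used for bipartite frameworks in~\cite{BR}. The major arc model is Heath-Brown's~\cite{HB}, and Lemma~\ref{L:model} is a crude variant of a computation in~\cite{FFKLMS}. The deductions in Sections~\ref{S:rec}--\ref{S:char} follow~\cite{FHK}.

\section{Notation and classical results}\label{S:not}

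We write $[N]=\{1,\dots,N\}$, $\T=\R/\Z$, and $e(t)=e^{2\pi it}$. For $t\in\T$, $\norm{t}$ is the distance from $t$ to $0$. The M\"obius function is $\mob$ and the divisor function is $\tau$. The integer $N$ is always large, and $\cL=\log N$. For finitely supported $f\colon\Z\to\C$, let $\widehat f(t)=\sum_nf(n)e(nt)$ and $\norm{f}_2^2=\sum_n|f(n)|^2$. For real $f$, let
$$
\Delta_mf(n)=f(n)f(n+m),\qquad \cD(f)=\sum_{m\geq0}\big\Vert\widehat{\Delta_mf}\big\Vert_\infty .
$$

Besides textbook facts such as the prime number theorem and the bound $\sum_{n\leq N}\tau(n)^2\ll N\cL^3$, we use the following results.

\begin{enumerate}
\item[(A)] (Vinogradov; \cite[Ch.~25]{D}.) If $(a,q)=1$ and $|t-a/q|\leq q^{-2}$, then
$$
\sum_{n\leq N}\Lambda(n)e(nt)\ll\bigl(Nq^{-1/2}+N^{4/5}+(Nq)^{1/2}\bigr)\cL^4 .
$$
\item[(B)] (Siegel--Walfisz; \cite[Ch.~26]{D}.) Fix $K>0$. If $(a,q)=1$, $q\leq\cL^K$, and $|t-a/q|\leq\cL^K/N$, then for some $c>0$,
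$$
\sum_{n\leq N}\Lambda(n)e(nt)=\frac{\mob(q)}{\phi(q)}\sum_{n\leq N}e\bigl(n(t-a/q)\bigr)+O_K\bigl(Ne^{-c\sqrt{\cL}}\bigr).
$$
\item[(C)] (Roth's theorem, uniform form; \cite[Theorem~2.1]{BHMP}.) For each $\sigma>0$ there is $c(\sigma)>0$ such that, in every system, $\mu(E)\geq\sigma$ implies
$$
\liminf_{M\to\infty}\frac1M\sum_{0\leq n<M}\mu(E\cap T^{-n}E\cap T^{-2n}E)\geq c(\sigma).
$$
\item[(D)] (Furstenberg~\cite{F}.) For every system and all $f_1,f_2\in L^\infty(\mu)$, the averages $\frac1M\sum_{0\leq n<M}T^nf_1\cdot T^{2n}f_2$ converge in $L^2(\mu)$. If the system is ergodic and $f_1$ or $f_2$ is orthogonal to all eigenfunctions, then the limit is $0$.
\end{enumerate}

\section{Some lemmas}\label{S:lemmas}

The first three lemmas are standard.

\begin{lemma}\label{L:spectral}
Let $\theta$ be real and supported on a finite set of nonnegative integers. For every system and all $f_1,f_2$ bounded by $1$,
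$$
\Big\Vert\sum_n\theta(n)\,T^nf_1\cdot T^{2n}f_2\Big\Vert_{L^2(\mu)}^2\leq2\,\cD(\theta).
$$
\end{lemma}

\begin{proof}
Put $u_n=T^nf_1\cdot T^{2n}f_2$, $G_m=T^mf_1\cdot\overline{f_1}$, and $H_m=T^{2m}f_2\cdot\overline{f_2}$. For $m,n\geq0$ we have $\langle u_{n+m},u_n\rangle=\int G_m\cdot T^nH_m\,d\mu$. Hence the left side is at most
$$
2\sum_{m\geq0}\Big\Vert\sum_n\Delta_m\theta(n)\,T^nH_m\Big\Vert_{L^2(\mu)} .
$$
By the spectral theorem for the isometry $T$, the $m$th norm is at most $\Vert\widehat{\Delta_m\theta}\Vert_\infty$.
\end{proof}

\begin{lemma}[Large sieve]\label{L:sieve}
Let $f$ be supported in $[1,B]$. Let $(t_i)$ be a finite family in $\T$ with at most $R$ members in any arc of length $1/B$. Then $\sum_i|\widehat f(t_i)|^2\ll RB\norm{f}_2^2$.
\end{lemma}

\begin{proof}
Sum the inequality $|\widehat f(t_i)|^2\leq\int_{t_i}^{t_i+1/B}\bigl(B|\widehat f|^2+2|\widehat f|\,|(\widehat f\,)'|\bigr)$ over $i$, and apply Cauchy--Schwarz and Parseval.
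\end{proof}

In the rest of this section $0<\delta\leq1/2$, and $x\lesssim y$ (or $y\gtrsim x$) means that $x\leq\delta^{-O(1)}y$ with an absolute exponent. The constants $C_1,C_2,C$ below are large absolute constants. Each is chosen at the end of the corresponding proof, and the exponents arising in that proof do not depend on it. This allows us to apply each lemma, with $\delta^{O(1)}$ in place of $\delta$, in the proof of a later one.

\begin{lemma}[Vinogradov's lemma]\label{L:vino}
Let $d\in\{1,2\}$ and let $P(n)=\gamma n^d+\cdots$ be a polynomial with coefficients in $\T$. Let $H\geq\delta^{-C_1}$ and $0<\rho\leq\delta^{C_1}$. If $\norm{P(n)}\leq\rho$ for at least $\delta H$ integers $n\in[H]$, then $\norm{q\gamma}\lesssim\rho H^{-d}$ for some positive integer $q\lesssim1$.
\end{lemma}

\begin{proof}
Call these integers good. Let $d=1$. Two good integers differ by some $1\leq q\leq2/\delta$, so $s=\norm{q\gamma}\leq2\rho$. We may assume that $s>0$. Along a residue class modulo $q$ in $[H]$, the point $P(n)$ moves around $\T$ in steps of length $s$. It passes through $[-\rho,\rho]$ at most $sH/q+2$ times, and each passage contains at most $2\rho/s+1\leq4\rho/s$ points. Summing over the classes gives $\delta H\leq4\rho H+8q\rho/s$. If $\rho\leq\delta/8$, it follows that $s\leq32\rho/(\delta^2H)$.

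Let $d=2$. For $\gtrsim H$ values of $k\in[H]$, there are $\gtrsim H$ integers $n$ such that $n$ and $n+k$ are both good. The linear case, applied to $n\mapsto P(n+k)-P(n)$, gives $\norm{2q_kk\gamma}\lesssim\rho/H$ with $q_k\lesssim1$. One value $q$ of $q_k$ occurs for $\gtrsim H$ values of $k$. Now apply the linear case to $k\mapsto2q\gamma k$.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{L:three}
Let $U\leq H$ be integers with $\delta^{-C_2}\leq U\leq\delta^{C_2}B$. Let $I\subset[U]$, $J\subset[H]$, $\psi\colon I\cup J\to\T$, and $\xi\in\T$. Suppose that
\begin{equation}\label{E:rel}
\big\Vert(y-x)\bigl(\psi(y)-\psi(x)\bigr)-\xi\big\Vert\leq1/B
\end{equation}
for at least $\delta UH$ pairs $(x,y)\in I\times J$. Then there are $\gtrsim U^2$ pairs of distinct $x_1,x_2\in I$ such that
$$
\big\Vert q\bigl(\psi(x_2)-\psi(x_1)\bigr)\big\Vert\lesssim\frac1{UB}\quad\text{for some positive integer }q\lesssim1 .
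$$
\end{lemma}

\begin{proof}
By H\"older's inequality, at least $\delta^3U^3H$ quadruples $(x_1,x_2,x_3,y)$ satisfy \eqref{E:rel} for all three pairs $(x_i,y)$. So there are $\gtrsim U^3$ triples $(x_1,x_2,x_3)$ that each admit $\gtrsim H$ such $y$. Fix one of these triples, and put
$$
k_1=x_2-x_3,\qquad k_2=x_3-x_1,\qquad k_3=x_1-x_2,
$$
$$
\ell(y)=\sum_{i=1}^3k_i(y-x_i)\psi(x_i)\qquad(y\in\Z).
$$
Multiply the expression in \eqref{E:rel} for $(x_i,y)$ by $k_i$, and sum over $i$. Since $\sum k_i=\sum k_ix_i=0$, the terms containing $\psi(y)$ and $\xi$ cancel, leaving $-\ell(y)$. Thus $\norm{\ell(y)}\leq3U/B$ for $\gtrsim H$ values of $y\in[H]$.

The function $\ell$ is affine. By Lemma~\ref{L:vino}, its slope $\gamma$ satisfies $\norm{q\gamma}\lesssim U/(BH)$ for some $q\lesssim1$. Therefore $\norm{q\ell(y)}\lesssim U/B$ for \emph{every} $y\in[H]$. Take $y=x_3$, where
$$
\ell(x_3)=(x_3-x_1)(x_3-x_2)\bigl(\psi(x_2)-\psi(x_1)\bigr).
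$$
Pigeonholing in $q$, we find $\gtrsim U^2$ pairs $(x_1,x_2)$ for each of which
$$
\big\Vert q(x_3-x_1)(x_3-x_2)\bigl(\psi(x_2)-\psi(x_1)\bigr)\big\Vert\lesssim U/B
$$
holds for $\gtrsim U$ values of $x_3\in[U]$. We may discard the at most $U$ pairs with $x_1=x_2$. The expression is a quadratic polynomial in $x_3$, so Lemma~\ref{L:vino} gives the conclusion.
\end{proof}

We now introduce the functions against which $\Lambda$ will be tested. Let $S\subset\{0,\dots,N-1\}$. Call $\eta\colon S\to\T$ \emph{$\eps$-spread} if every arc of length $1/N$ contains $\eta(m)$ for at most $\eps N$ elements $m\in S$. Consider
\begin{equation}\label{E:F}
F(n)=\frac1N\sum_{m\in S}s(m)\,g(n+m)\,e\bigl(n\eta(m)\bigr),
\end{equation}
where $\eta$ is $\eps$-spread, $|s(m)|\leq1$, and $g$ is supported on $[N]$ with $\norm{g}_2^2\leq N$. The function $F$ is finitely supported and vanishes for $n>N$. By Cauchy--Schwarz, $|F|\leq1$.

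\begin{lemma}\label{L:I}
For every integer $a\geq1$,
$$
\Big|\sum_{b\geq1}F(ab)\Big|+\Big|\sum_{b\geq1}F(ab)\log b\Big|\ll\eps^{1/2}N\cL^2 .
$$
\end{lemma}

\begin{proof}
By Cauchy--Schwarz and Lemma~\ref{L:sieve},
$$
|\widehat F(t)|\leq\frac1N\sum_{m\in S}\big|\widehat g\bigl(\eta(m)+t\bigr)\big|\ll\eps^{1/2}N .
$$
Hence, for $x\leq N$,
$$
\sum_{1\leq b\leq x}F(ab)=\int_\T\widehat F(t)\sum_{1\leq b\leq x}e(-abt)\,dt\ll\eps^{1/2}N\cL .
$$
Summation by parts deals with the factor $\log b$.
\end{proof}

\begin{lemma}\label{L:II}
Let $\delta\leq1/\cL$ and $\eps\leq\delta^C$, and let $A$ be an integer with $\delta^{-C}\leq A\leq\sqrt N$. If $|\alpha|,|\beta|\leq1$, then
$$
\Big|\sum_{A\leq a<2A}\ \sum_{b\geq1}\alpha(a)\beta(b)F(ab)\Big|\leq\delta N .
$$
\end{lemma}

\begin{proof}
Call the sum $\Sigma$ and suppose that $|\Sigma|>\delta N$. Put $B=N/A\geq A$. We may assume that $\beta$ is supported in $[1,B]$. Extend $s$ by zero outside $S$, and extend $\eta$ arbitrarily. Insert \eqref{E:F}, substitute $z=ab+m$, and apply Cauchy--Schwarz in $(z,a)$ to remove $g$ and $\alpha$:
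$$
|\Sigma|^2\leq\frac AN\sum_{z\in\Z}\ \sum_{A\leq a<2A}\Big|\sum_b\beta(b)\,s(z-ab)\,e\bigl(ab\,\eta(z-ab)\bigr)\Big|^2 .
$$
Expand the square with variables $b$ and $b-h$, and return to the variable $m=z-ab$. The phase becomes
$$
ab\bigl(\eta(m)-\eta(m+ah)\bigr)+ah\,\eta(m+ah),
$$
and its second term does not involve $b$. With $\beta_h(b)=\beta(b)\overline{\beta(b-h)}$, we obtain
$$
|\Sigma|^2\leq\frac AN\sum_{|h|<B}\ \sum_{(m,a)}\Big|\widehat{\beta_h}\Bigl(a\bigl(\eta(m)-\eta(m+ah)\bigr)\Bigr)\Big| ,
$$
where $(m,a)$ runs over the pairs with $A\leq a<2A$ and $m,\,m+ah\in S$.

The inner sum has at most $NA$ terms, each at most $B$. So it is $\gtrsim NAB$ for $\gtrsim B$ nonzero values of $h$. Fix such an $h$. By Cauchy--Schwarz, the sum of the squares of the terms is $\gtrsim NAB^2$. By Lemma~\ref{L:sieve}, some arc of length $1/B$ then contains $\gtrsim NA$ of the arguments of $\widehat{\beta_h}$. That is, there is $\xi\in\T$ such that
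\begin{equation}\label{E:many}
\big\Vert a\bigl(\eta(m+ah)-\eta(m)\bigr)-\xi\big\Vert\leq1/B\quad\text{for $\gtrsim NA$ pairs }(m,a).
\end{equation}

Let $U\leq A$ be a positive integer. Cover $\{0,\dots,N-1\}$ by at most $N/U+|h|\leq2N/U$ disjoint progressions $\{m_0+xh\colon x\in[U]\}$. Each contains $m$ for at most $UA$ of the pairs in \eqref{E:many}, so $\gtrsim N/U$ of them do so for $\gtrsim UA$ pairs. For such a progression, write $m=m_0+xh$ and $y=x+a\in[3A]$. Then \eqref{E:many} is \eqref{E:rel} for the function $\psi(x)=\eta(m_0+xh)$, with $H=3A$ and with $I,J$ the sets of indices in $[U],[H]$ that correspond to points of $S$.

No exponent so far depends on $U$. Choose $U=\lfloor\delta^{C'}A\rfloor$, where $C'$ is a large absolute constant and $C\geq2C'+1$. Then $\delta^{-C'}\leq U\leq\delta^{C'}B$, so Lemma~\ref{L:three} applies. From now on exponents may depend on $C'$, and so $UB\gtrsim N$.

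Sum the conclusion of Lemma~\ref{L:three} over the progressions and over $h$. This gives $\gtrsim B\cdot(N/U)\cdot U^2\gtrsim N^2$ triples $(m,u,h)$ with $uh\neq0$ such that $(m,m+uh)$ belongs to
$$
\mathcal{M}=\bigl\{(m,m')\in S^2\colon m\neq m',\ \Vert q(\eta(m')-\eta(m))\Vert\lesssim1/N\text{ for some }1\leq q\lesssim1\bigr\}.
$$
For a given $m$, this condition confines $\eta(m')$ to $\lesssim1$ arcs of length $1/N$. Since $\eta$ is $\eps$-spread, $|\mathcal{M}|\lesssim\eps N^2$. Each pair comes from at most $2\tau(|m'-m|)$ triples. By Cauchy--Schwarz and $\cL\leq1/\delta$,
$$
N^2\lesssim\sum_{(m,m')\in\mathcal{M}}\tau(|m'-m|)\ll|\mathcal{M}|^{1/2}(N^2\cL^3)^{1/2}\lesssim\eps^{1/2}N^2 .
$$
Thus $\eps\gtrsim1$, which is false if $C$ is large enough.
\end{proof}

\section{The estimate for the von Mangoldt function}\label{S:primes}

Let $c_q(n)=\sum_{a\in(\Z/q\Z)^\times}e(-an/q)=\sum_{d\mid(q,n)}d\,\mob(q/d)$ be the Ramanujan sum, and put
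$$
\Lambda_Q(n)=\sum_{q\leq Q}\frac{\mob(q)}{\phi(q)}\,c_q(n).
$$
We first compare $\Lambda$ with $\Lambda_Q$, and then compare $\Lambda_Q$ with a constant along a progression. With $C$ as in Lemma~\ref{L:II}, set
$$
\delta=\cL^{-8},\qquad\eps=\delta^{2C+2},\qquad Q=\delta^{-2C-4}.
$$

\begin{proposition}\label{P:main}
The function $\theta=(\Lambda-\Lambda_Q)\one_{[N]}$ satisfies $\cD(\theta)\ll N^2/\cL$.
\end{proposition}

\begin{proof}
\emph{Preliminary bounds.} Let $*$ denote Dirichlet convolution. The second formula for $c_q$ shows that $\Lambda_Q=\lambda*1$, where $\lambda$ is supported in $[1,Q]$ and
$$
|\lambda(d)|\leq\sum_{q\leq Q,\ d\mid q}\frac{d}{\phi(q)}\ll(\log Q)^2\ll\cL .
$$
So $\theta(n)\ll\cL\tau(n)$, which gives the first of the bounds
\begin{equation}\label{E:linear}
\norm{\theta}_2^2\ll N\cL^5,\qquad\Vert\widehat\theta\Vert_\infty\ll N\cL^4Q^{-1/2}.
\end{equation}
For the second, let $a/q$ be a reduced fraction nearest to $t$ among those with $q\leq Q$. There are at most $Q^2$ others modulo $1$, each at distance at least $1/(2Q^2)$ from $t$. Hence
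$$
\sum_{n\leq N}\Lambda_Q(n)e(nt)=\frac{\mob(q)}{\phi(q)}\sum_{n\leq N}e\bigl(n(t-a/q)\bigr)+O(Q^4).
$$
If $|t-a/q|\leq Q/N$, the bound follows from (B). Otherwise the last expression is $O(N/Q)$. In that case Dirichlet's theorem gives a reduced fraction $a'/q'$ with $q'\leq N/Q$ and $|t-a'/q'|\leq Q/(q'N)$. Necessarily $q'>Q$, and the bound follows from (A).

\emph{Choice of frequencies.} For $0\leq m<N$ put $P_m=\widehat{\Delta_m\theta}$. Bernstein's inequality $\Vert P_m'\Vert_\infty\leq2\pi N\Vert P_m\Vert_\infty$ provides a multiple $\eta(m)\in\T$ of $1/(8N)$ with $\Vert P_m\Vert_\infty\leq2|P_m(\eta(m))|$. Let $S$ be the set of $m$ such that the value $\eta(m)$ is taken at most $\eps N/9$ times. Then $\eta$ is $\eps$-spread on $S$, and it takes at most $9/\eps$ values outside $S$.

\emph{The indices outside $S$.} For each fixed $t$, Parseval's identity gives
$$
\sum_m|P_m(t)|^2\leq\int_\T|\widehat\theta(v)|^2\,|\widehat\theta(t-v)|^2\,dv\leq\Vert\widehat\theta\Vert_\infty^2\norm{\theta}_2^2 .
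$$
Sum this over the values of $\eta$ outside $S$. By Cauchy--Schwarz and \eqref{E:linear},
\begin{equation}\label{E:offS}
\sum_{m\notin S}|P_m(\eta(m))|\ll(N/\eps)^{1/2}\Vert\widehat\theta\Vert_\infty\norm{\theta}_2\ll\delta\cL^7N^2 .
\end{equation}

\emph{The indices in $S$.} Define $F$ by \eqref{E:F}, with $g=\cL^{-3}\theta$ and with unimodular $s(m)$ chosen so that $s(m)P_m(\eta(m))\geq0$. Since $F(n)=0$ for $n>N$,
\begin{equation}\label{E:onS}
\sum_{m\in S}|P_m(\eta(m))|=N\cL^3\sum_{n\geq1}\bigl(\Lambda(n)-\Lambda_Q(n)\bigr)F(n).
\end{equation}
Let $V=N^{1/4}$, and let subscripts denote truncations. By Vaughan's identity \cite[Ch.~24]{D},
$$
\Lambda-\Lambda_Q=\Lambda_{\leq V}+\mob_{\leq V}*\log-(\mob_{\leq V}*\Lambda_{\leq V}+\lambda)*1+\mob_{>V}*(\Lambda_{>V}*1).
$$
The first term contributes $O(V\cL)$ to the sum over $n$ in \eqref{E:onS}. Each of the other three contributes a sum $\sum_{a,b}\alpha(a)\beta(b)F(ab)$ over $ab\leq N$, with $\alpha,\beta\ll\cL$. In the second and third terms, $a\leq\sqrt N$ and $\beta$ is $\log$ or $1$. In the fourth, $a,b>V$; we split off the part with $a>\sqrt N$, in which $b<\sqrt N$, and there we interchange the names of the variables.

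Now split the range of $a$ into intervals $[A,2A)$, where $A\leq\sqrt N$ is a power of $2$. By Lemma~\ref{L:II}, each of the $O(\cL)$ blocks with $A\geq\delta^{-C}$ contributes $O(\delta\cL^2N)$. Blocks with $A<\delta^{-C}$ occur only in the second and third terms. By Lemma~\ref{L:I}, together they contribute $O(\delta^{-C}\eps^{1/2}\cL^3N)=O(\delta\cL^3N)$. So \eqref{E:onS} is $O(\delta\cL^6N^2)$. Adding \eqref{E:offS} gives $\cD(\theta)\ll\delta\cL^7N^2=N^2/\cL$.
\end{proof}

\begin{lemma}\label{L:model}
Let $w,W,r$ be as in the introduction, let $Q\geq W$, and put
$$
f(n)=\Bigl(\frac{\phi(W)}W\Lambda_Q(Wn+r)-1\Bigr)\one_{[0,M)}(n).
$$
Then $\cD(f)^4\ll M^8\bigl(w^{-1}+Q^{24}M^{-1}\bigr)$.
\end{lemma}

\begin{proof}
The function $q\mapsto c_q(n)$ is multiplicative, and $c_d(Wn+r)=\mob(d)$ for $d\mid W$. Therefore
$$
\frac{\phi(W)}W\Lambda_Q(Wn+r)=\sum_{\substack{q\leq Q\\(q,W)=1}}\Bigl(\frac{\phi(W)}W\sum_{\substack{d\mid W\\ d\leq Q/q}}\frac1{\phi(d)}\Bigr)\frac{\mob(q)}{\phi(q)}\,c_q(Wn+r).
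$$
The bracket lies in $[0,1]$ and equals $1$ when $q=1$. So on $[0,M)$ we have $f(n)=\sum_\xi a_\xi e(n\xi)$. Here $\xi$ runs over the nonzero fractions in $\T$ whose denominator $q\leq Q$ is squarefree and coprime to $W$, and $|a_\xi|\leq1/\phi(q)$.

If $v$ is real and supported in $[0,M)$, then Cauchy--Schwarz gives
$$
|\widehat v(t)|^4\leq2M\sum_k\Bigl(\sum_nv(n)v(k-n)\Bigr)^2 .
$$
Apply this to $v=\Delta_mf$ and use H\"older's inequality in $m$:
$$
\cD(f)^4\leq2M^4\sum_{n\in\Z,\ h\in\Z^3}\ \prod_{\omega\in\{0,1\}^3}f(n+\omega\cdot h).
$$
Expand each factor. This produces at most $Q^{16}$ tuples $(\xi_\omega)$. For each of them, a linear phase with coefficient vector $\sum_\omega\xi_\omega(1,\omega)\in\T^4$ is summed over the lattice points of a convex subset of $[-M,M]^4$. A nonzero coefficient is at distance at least $Q^{-8}$ from $0$, so if the vector is nonzero, this sum is $O(M^3Q^8)$. It remains to show that
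\begin{equation}\label{E:series}
\sum_{(\xi_\omega)\colon\sum_\omega\xi_\omega(1,\omega)=0}\ \prod_\omega|a_{\xi_\omega}|\ll w^{-1}.
\end{equation}

Write $\xi_\omega=\sum_{p>w}b_{\omega,p}/p$ with $b_{\omega,p}\in\mathbb{F}_p$. The constraint says that $\sum_\omega b_{\omega,p}(1,\omega)=0$ in $\mathbb{F}_p^4$ for every $p$. The summand is at most $\prod_p(p-1)^{-j_p}$, where $j_p$ is the number of $\omega$ with $b_{\omega,p}\neq0$. Any two of the vectors $(1,\omega)$ are linearly independent over $\mathbb{F}_p$. Hence there is no solution with $j_p=1$, and there are at most $\binom8j(p-1)^{j-2}$ solutions with $j_p=j\geq2$. Since the zero tuple is excluded, the sum in \eqref{E:series} is at most
$$
\prod_{p>w}\bigl(1+2^8(p-1)^{-2}\bigr)-1\ll w^{-1}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:compare}]
Take $N=WM$, and let $Q$, $\theta$, and $f$ be as above. Then
$$
(\tilde\Lambda_{w,r}-1)\one_{[0,M)}=\frac{\phi(W)}W\,\theta'+f,\qquad\text{where }\theta'(n)=\theta(Wn+r).
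$$
Restricting a function to a residue class does not increase the supremum of its Fourier transform. So $\Vert\widehat{\Delta_m\theta'}\Vert_\infty\leq\Vert\widehat{\Delta_{Wm}\theta}\Vert_\infty$ for every $m$. By Proposition~\ref{P:main}, $\cD(\theta')\leq\cD(\theta)=o(M^2)$ as $M\to\infty$ with $w$ fixed. Since $Q$ is a power of $\log N$, Lemma~\ref{L:model} gives $\limsup_M\cD(f)/M^2\ll w^{-1/4}$. Now apply Lemma~\ref{L:spectral} to $\theta'$ and to $f$.
\end{proof}

\section{Recurrence}\label{S:rec}

By the prime number theorem, $\pi(N)\cL\sim N$ and $\sum_{p\leq N}(\cL-\log p)=o(N)$. Higher prime powers are negligible, so
\begin{equation}\label{E:weights}
\sum_{n\leq N}\Big|\frac{\one_{\mathbb{P}}(n)}{\pi(N)}-\frac{\Lambda(n)}N\Big|\longrightarrow0 .
\end{equation}
Thus averages of bounded sequences over the primes may be replaced by averages weighted by $\Lambda$.

\begin{proof}[Proof of Theorem~\ref{T:rec}]
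Put $v(n)=\mu(E\cap T^{-n}E\cap T^{-2n}E)\geq0$. Keeping only the integers congruent to $1$ modulo $W$, we get
$$
\liminf_{N\to\infty}\frac1N\sum_{n\leq N}\Lambda(n)v(n-1)\geq\frac1{\phi(W)}\liminf_{M\to\infty}\frac1M\sum_{0\leq n<M}\tilde\Lambda_{w,1}(n)\,v(Wn).
$$
Apply Theorem~\ref{T:compare} to the map $T^W$ with $f_1=f_2=\one_E$, and integrate over $E$. By (C) for $T^W$, the last lower limit is at least $c(\mu(E))-O(w^{-1/8})$. This is positive for large $w$, and \eqref{E:weights} gives the assertion for $p-1$.

For $p+1$, use $r=W-1$, so that $v(Wn)$ is replaced by $v(W(n+1))$, and take $f_1=T^W\one_E$ and $f_2=T^{2W}\one_E$.
\end{proof}

\section{$L^2$-Convergence}\label{S:conv}

\begin{proof}[Proof of Theorem~\ref{T:conv}]
We may assume that $|f_1|,|f_2|\leq1$. Put $u_n=T^nf_1\cdot T^{2n}f_2$ and $Y_N=\frac1N\sum_{n\leq N}\Lambda(n)u_n$. By (D), applied to $T^W$ and the functions $T^rf_1$ and $T^{2r}f_2$, the limits
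$$
Z_{w,r}=\lim_{M\to\infty}\frac1M\sum_{0\leq n<M}u_{Wn+r}
$$
exist in $L^2(\mu)$. Let $Z_w$ be their mean over the $\phi(W)$ reduced residues $r\in[W]$. The sum of $\Lambda(n)$ over $n\leq N$ with $(n,W)>1$ is at most $w\cL$. So, with $M=\lfloor N/W\rfloor$ and $w$ fixed,
$$
Y_N=\frac1{\phi(W)}\sum_{\substack{r\in[W]\\(r,W)=1}}\frac1M\sum_{0\leq n<M}\tilde\Lambda_{w,r}(n)\,u_{Wn+r}+o(1).
$$
Theorem~\ref{T:compare}, applied to the same map and functions, gives
\begin{equation}\label{E:limit}
\limsup_{N\to\infty}\norm{Y_N-Z_w}_{L^2(\mu)}\ll w^{-1/8}.
\end{equation}
Since $w$ is arbitrary, $(Y_N)$ is a Cauchy sequence. By \eqref{E:weights}, the averages \eqref{E:avg} converge to the same limit.
\end{proof}

\section{A characteristic factor for the average \eqref{E:avg}}\label{S:char}

Recall that the Kronecker factor $\mathcal{K}$ is the factor generated by the eigenfunctions of $T$.

\begin{theorem}[\cite{FHK}]
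If the system is ergodic, then the limit of \eqref{E:avg} is unchanged when $f_1$ and $f_2$ are replaced by their conditional expectations on $\mathcal{K}$. If it is totally ergodic, then this limit equals $\lim_N\frac1N\sum_{n\leq N}T^nf_1\cdot T^{2n}f_2$.
\end{theorem}

\begin{proof}
By \eqref{E:limit}, the limit of \eqref{E:avg} is $\lim_wZ_w$. The map $T^W$ has finitely many ergodic components, and its eigenfunctions span the same closed subspace as those of $T$. So if $f_1$ or $f_2$ is orthogonal to $L^2(\mathcal{K})$, then (D) shows that every $Z_{w,r}$ vanishes. This proves the first assertion.

For the second, the first assertion and (D) allow us to assume that $f_1$ and $f_2$ are $\mathcal{K}$-measurable. Both averages are bilinear maps $L^2\times L^2\to L^1$ of norm at most $1$, so we may further assume that $Tf_i=z_if_i$. Then $u_n=z^nf_1f_2$, where the eigenvalue $z=z_1z_2^2$ is either $1$ or not a root of unity. Hence every $Z_{w,r}$ equals $\lim_N\frac1N\sum_{n\leq N}u_n$.
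\end{proof}

\section{Further generalizations}

Lemma~\ref{L:spectral} also holds for $T_1^nf_1\cdot T_2^nf_2$, where $T_1$ and $T_2$ are commuting invertible transformations: apply the spectral theorem to $T_1^{-1}T_2$. So Theorem~\ref{T:compare} holds in that setting too, and the results for two commuting transformations at the end of~\cite{FHK} follow as indicated there.

The proof of Proposition~\ref{P:main} works when $\delta$ is any fixed power of $1/\cL$ smaller than the one chosen, and gives $\cD(\theta)\ll\delta\cL^7N^2$. Moreover,
$$
\sum_m\int_\T\big|\widehat{\Delta_m\theta}\big|^4\leq2\,\cD(\theta)\,\norm{\theta}_2^2\sum_n\theta(n)^4\ll\cL^{O(1)}N^2\,\cD(\theta).
$$
Hence, for every $K$, the normalized $U^3$ norm of $\Lambda-\Lambda_Q$ on $[N]$ is $O_K(\cL^{-K})$ when $Q$ is a suitable power of $\cL$. Bounds of this strength were obtained in~\cite{L,FFKLMS} by means of the inverse theorem.

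Averages of three or more functions lead to frequency functions $\eta$ of several variables. We have not extended Lemma~\ref{L:three} to that setting.

\end{document}
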